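# A trial function proof of the equivalence of time-domain and boundary spectral data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katchalov, Kurylev, Lassas and Mandache proved that seven kinds of boundary data for a Schrödinger operator with an unknown metric carry the same information. We give a short proof of their theorem. One explicit trial function replaces the pseudodifferential construction of the original argument, and a causality identity replaces its contour integrals. The proof also shows that, in dimensions two and higher, the hypothesis that zero is not an eigenvalue can be dropped.

## 1 Introduction

The purpose of this paper is to prove, by elementary means, the main theorem of A. Katchalov, Y. Kurylev, M. Lassas and N. Mandache [KKLM]. That theorem allows one to pass between spectral measurements and measurements for the wave, heat and Schrödinger equations without finding the coefficients. Its difficult part is the construction of the Dirichlet-to-Neumann map from the boundary spectral data. A. Nachman, J. Sylvester and G. Uhlmann [NSU] did this for the Euclidean metric by comparison with the Laplacian, but no such comparison operator is available when the metric is unknown.

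We first describe the data. Let $\Omega\subset\mathbf R^m$ be a bounded smooth domain, $g$ a smooth Riemannian metric on $\overline\Omega$, and $q$ a smooth real function. Put
$$
a=-\Delta_g+q,\qquad Bu=(\det g)^{1/2}g^{jk}\nu_j\partial_ku\,|_{\partial\Omega},
$$
where $\nu$ is the interior Euclidean unit normal. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega,dV_g)$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\partial\Omega,dS)$, where $dS$ is the Euclidean area. With $Q(u,v)=\int_\Omega(g^{jk}\partial_ju\,\partial_k\overline v+qu\overline v)\,dV_g$, Green's formulae read
$$
(au,v)=Q(u,v)+\langle Bu,v\rangle, \tag{1}
$$
$$
(au,v)-(u,av)=\langle Bu,v\rangle-\langle u,Bv\rangle. \tag{2}
$$

Let $A$ be the operator $a$ with domain $\mathcal D(A)=H^2(\Omega)\cap H^1_0(\Omega)$. It has eigenvalues $\lambda_1\le\lambda_2\le\dots$ and a real orthonormal basis of eigenfunctions $\varphi_l$. For $z\notin\sigma(A)$ and $h\in C^\infty(\partial\Omega)$ we set
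$$
\Lambda_zh=Bv^h_z,\qquad\text{where}\quad av_z^h=zv_z^h,\quad v^h_z|_{\partial\Omega}=h .
$$

The wave, heat and Schrödinger equations are the cases $p(\omega)=\omega^2$, $\omega$, $i\omega$ of the problem
$$
(p(\partial_t)+a)u^f=0,\qquad u^f|_{\partial\Omega\times\mathbf R_+}=f\in C_0^\infty(\partial\Omega\times\mathbf R_+), \tag{3}
$$
with zero initial data. The response operator $Rf=Bu^f$ is denoted in these cases by $R^w$, $R^h$, $R^s$. The wave and Schrödinger energies are
$$
E^w(t)=\tfrac12Q(u^f,u^f)+\tfrac12\|\partial_tu^f\|^2,\qquad E^s(t)=\tfrac12Q(u^f,u^f).
$$
Their limits as $t\to\infty$ are the energy fluxes $\Pi^w(f)$ and $\Pi^s(f)$.

The domain $\Omega$ is known. The inverse problems ask for $g$ and $q$, given one of the following.

**Elliptic data:**

i. The boundary spectral data $\{\lambda_l,B\varphi_l:\ l\ge1\}$, for some choice of the basis $\varphi_l$.

ii. The Gel'fand data $\{\Lambda_z:\ z\in\mathbf C\setminus\sigma(A)\}$.

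**Hyperbolic data:**

iii. The operator $R^w$.

iv. The flux $\Pi^w$.

**Parabolic data:**

v. The operator $R^h$.

**Schrödinger data:**

vi. The operator $R^s$.

vii. The flux $\Pi^s$.

The result to be proved is:

**Theorem 1** ([KKLM]) *Each of the data i.–vi. determines all of the data i.–vii. If $0\notin\sigma(A)$, then so does vii.*

The same argument gives a little more.

**Theorem 2** *If $m\ge2$, the condition $0\notin\sigma(A)$ in Theorem 1 is unnecessary.*

Several ideas below come from [KKLM] and the monograph [KKL]: the use of residues and Laplace transforms, the reading of spectral data from exponential sums, and the observation that the constant missing in $i.\to ii.$ is fixed by the mean curvature of the boundary. The proof differs from theirs in two places.

First, [KKLM] obtains the asymptotics of $\Lambda_{-\tau^2}$ by adding a variable, factorizing the resulting operator as in Lee and Uhlmann [LU], solving a recursion for the symbol, and re-expanding in $\tau$. We obtain all four terms that are needed from one uncorrected exponential, because the error in the form $\langle\Lambda_{-\tau^2}h,h\rangle$ is quadratic in the residual. This stationarity is the classical principle of Kohn and Kato in scattering theory [Ko], [Ka]. The formula it produces is an analogue of the Atkinson and Simon formulae for the Weyl function on a half-line [At], [S]. Exponential test functions near the boundary are also familiar from the Robin problem with a large parameter, see e.g. [PP].

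Second, [KKLM] treats iv., v. and vii. by three contour integrations, which use resolvent bounds and Weyl's law. We note instead that an energy flux gives the time derivative of the response after the source has been switched off. All time-domain data are then handled by one lemma.

The equivalence can also be approached by reconstructing $g$ and $q$ with the boundary control method [KKL], which rests on Tataru's unique continuation theorem. In that way Theorem 2 can be deduced from the result of Katchalov and Kurylev on incomplete spectral data [KK]; our point is its direct proof. Among later related works, Choulli and Yamamoto [CY] compare Dirichlet-to-Neumann maps through spectral data for metrics that agree on the boundary, and Yang [Y] converts Neumann wave data to the frequency domain by boundary control.

We use only Green's formulae, the spectral theorem, elliptic regularity, boundary normal coordinates and elliptic unique continuation. As in [KKLM], we neither solve an inverse problem nor continue anything analytically. Sections 2–4 and the Appendix prove Theorem 1. Section 5 contains Theorem 2 and the case of manifolds.

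## 2 Equivalence of the two kinds of elliptic data

Throughout, $h$ is a real function in $C^\infty(\partial\Omega)$, and
$$
h_l=\langle h,B\varphi_l\rangle,\qquad \mu_h(\lambda)=\sum_{\lambda_l=\lambda}h_l^2,\qquad M_h(z)=\langle\Lambda_zh,h\rangle .
$$
We call the numbers $\mu_h(\lambda)$, $\lambda\in\mathbf R$, the weights. Formula (2), applied to $v_z^h$ and $\varphi_l$, gives $(v^h_z,\varphi_l)=h_l/(\lambda_l-z)$. In particular,
$$
\sum_l\frac{h_l^2}{1+\lambda_l^2}<\infty. \tag{4}
$$
Applied to $v^h_z$ and $\overline{v^\eta_\zeta}$, with $\eta$ also real, it gives
$$
\langle\Lambda_zh,\eta\rangle-\langle\Lambda_\zeta\eta,h\rangle=(z-\zeta)\int_\Omega v_z^hv_\zeta^\eta\,dV_g .
$$
Taking $\zeta=z$, we see that the bilinear form of $\Lambda_z$ is symmetric. Hence the numbers $M_h(z)$ determine $\Lambda_z$ by polarization. Taking $\eta=h$ and using Parseval's identity, we get
$$
M_h(z)-M_h(\zeta)=\sum_lh_l^2\Big(\frac1{\lambda_l-z}-\frac1{\lambda_l-\zeta}\Big). \tag{5}
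$$

**$i.\to ii.$** By (5), the data i. determine $M_h$ up to an additive constant. The constant is found from the following lemma, which is proved in the Appendix.

**Lemma 1** *There are smooth real functions $\rho>0$ and $H$ on $\partial\Omega$, and real symmetric differential operators $P_0,P_1$ of order at most two on $\partial\Omega$, such that for each $h$, as $\tau\to+\infty$,*
$$
-M_h(-\tau^2)=\tau\langle\rho h,h\rangle+\frac12\langle\rho Hh,h\rangle+\frac{\langle P_0h,h\rangle}{2\tau}+\frac{\langle P_1h,h\rangle}{4\tau^2}+O(\tau^{-3}). \tag{6}
$$
*If $-G_j^{\alpha\beta}\partial_\alpha\partial_\beta$, with $G_j$ symmetric, is the second order part of $P_j$ in local coordinates, then $G_0$ is positive definite and*
$$
H=-\tfrac12\operatorname{tr}(G_0^{-1}G_1). \tag{7}
$$

For $m=1$ the matrices are empty and (7) means $H=0$.

Fix $\zeta\notin\sigma(A)$. By (5) we know the function $\tau\mapsto M_h(\zeta)-M_h(-\tau^2)$, and hence the coefficients of its expansion at infinity. By (6), the coefficients of $\tau$, $\tau^{-1}$ and $\tau^{-2}$ give the quadratic forms of $\rho$, $P_0$ and $P_1$. Polarization gives $\rho$, $P_0$ and $P_1$ themselves, and (7) then gives $H$. The constant term of the expansion is $M_h(\zeta)+\frac12\langle\rho Hh,h\rangle$, so we have found $M_h(\zeta)$.

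**$ii.\to i.$** By (4) and (5), $\mu_h(\lambda)=\lim_{z\to\lambda}(\lambda-z)M_h(z)$. It remains to check that *the weights determine the data i.*

Let $B_\lambda$ be the restriction of $B$ to the real space $\ker(A-\lambda)$. It is injective. Indeed, an eigenfunction with $B\varphi=0$, extended by zero, solves $(a-\lambda)\varphi=0$ in $\mathbf R^m$ after a smooth extension of the coefficients. A solution of such an equation that vanishes on an open set vanishes identically [Ar].

Since $\mu_h(\lambda)=\|B_\lambda^*h\|^2$, the weights determine the finite rank operator $K_\lambda=B_\lambda B_\lambda^*$. By injectivity, its rank is the multiplicity of $\lambda$. Choose an orthonormal basis $e_j$ of its range with $K_\lambda e_j=\kappa_j^2e_j$, $\kappa_j>0$. Then the functions $\kappa_j^{-1}B_\lambda^*e_j$ form an orthonormal basis of $\ker(A-\lambda)$, and $B$ maps them to the known functions $\kappa_je_j$.

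## 3 Equivalence of the response operators and the elliptic data

We recall how (3) is solved. Subtracting a smooth extension of $f$ leads to $(p(\partial_t)+A)w=F$ with $F\in C_0^\infty(\mathbf R_+;L^2(\Omega))$. Its solution is the convolution, over $t>0$, of $F$ with $\sin(t\sqrt A)/\sqrt A$, $e^{-tA}$ or $-ie^{itA}$. Time derivatives can be put on $F$, and $Aw=F-p(\partial_t)w$. Therefore $u^f$ is a smooth $H^2(\Omega)$-valued function of $t$ that vanishes until the source begins. It and its time derivatives are $O(e^{ct})$ for some $c>0$.

**$ii.\to iii.,\ v.,\ vi.$** Let $\widetilde f(\omega)=\int_0^\infty e^{-\omega t}f(t)\,dt$. For large $\operatorname{Re}\omega$ we have $-p(\omega)\notin\sigma(A)$, and the Laplace transform of (3) gives
$$
\widetilde{Rf}(\omega)=\Lambda_{-p(\omega)}\widetilde f(\omega).
$$
Inversion of the Laplace transform yields $Rf$.

**$iii.,\ v.,\ vi.\to i.$** Take $f=\chi(t)h(x)$ with real $\chi\in C_0^\infty(0,1)$. By (2), the coefficients $u_l=(u^f,\varphi_l)$ solve
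$$
(p(\partial_t)+\lambda_l)u_l=h_l\chi
$$
with zero initial data. For $t\ge1$, the function $u^f(t)$ and its time derivatives lie in $\mathcal D(A)$, so their eigenfunction expansions converge in $H^2(\Omega)$. Thus $\langle Rf(t),h\rangle=\sum_l h_lu_l(t)$, and this series may be differentiated term by term. Solving for $u_l$ and writing $k_l=\sqrt{\lambda_l}\in\mathbf C$, we find for $t\ge1$
$$
2\,\partial_t\langle R^wf(t),h\rangle=\sum_l\sum_\pm h_l^2\,\widetilde\chi(\pm ik_l)\,e^{\pm ik_lt}, \tag{8}
$$
$$
\langle R^hf(t),h\rangle=\sum_lh_l^2\,\widetilde\chi(-\lambda_l)\,e^{-\lambda_lt}, \tag{9}
$$
$$
i\langle R^sf(t),h\rangle=\sum_lh_l^2\,\widetilde\chi(i\lambda_l)\,e^{i\lambda_lt}. \tag{10}
$$
Integration by parts gives $e^\omega\widetilde\chi(\omega)=O(|\omega|^{-N})$ in $\operatorname{Re}\omega\le0$, for every $N$. By (4), the three series and their derivatives therefore converge absolutely. After equal exponents are collected, they are covered by the following standard fact.

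**Lemma 2** *Let $\Phi(t)=\sum_jc_je^{\omega_jt}$ for $t\ge1$, with distinct $\omega_j$, nonzero $c_j$, and $\sum_j|c_je^{\omega_j}|<\infty$. Suppose that the set $\{\operatorname{Re}\omega_j\}$ has only finitely many points in each half-line $[r,\infty)$. Then $\Phi$ determines the pairs $(\omega_j,c_j)$.*

**Proof.** Let $\beta=\max_j\operatorname{Re}\omega_j$. If $\operatorname{Re}\omega\ge\beta$, dominated convergence shows that
$$
\lim_{T\to\infty}\frac1T\int_1^Te^{-\omega t}\Phi(t)\,dt
$$
equals $c_j$ when $\omega=\omega_j$, and is zero when $\omega$ is not an exponent. This identifies $\beta$ and all the terms with $\operatorname{Re}\omega_j=\beta$. Subtract these terms and repeat. Every term is reached after finitely many steps. $\square$

In each of (8)–(10), the coefficient of $e^{\omega t}$ is $\widetilde\chi(\omega)\mu_h(-p(\omega))$, doubled when $\omega=0$ in (8). For any given $\omega$ we can choose $\chi$ with $\widetilde\chi(\omega)\ne0$. Hence any one of the functions (8)–(10), known for all $\chi$ and $h$, determines all the weights. By Section 2 it determines the data i.

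## 4 Equivalence of the energy fluxes and the boundary spectral data

**$iii.\to iv.$ and $vi.\to vii.$** For $u=u^f$, formula (1) gives
$$
\tfrac12\partial_tQ(u,u)=\operatorname{Re}(au,\partial_tu)-\operatorname{Re}\langle Rf,\partial_tf\rangle .
$$
The first term on the right is $-\frac12\partial_t\|\partial_tu\|^2$ for the wave equation and zero for the Schrödinger equation. In both cases, therefore,
$$
\Pi(f)=-\operatorname{Re}\int_0^\infty\langle Rf,\partial_tf\rangle\,dt. \tag{11}
$$

**$iv.,\ vii.\to i.$** Let $f=\chi h$ be as in Section 3, and let $f_1\in C_0^\infty(\partial\Omega\times(1,\infty))$. By causality, $Rf_1$ vanishes for $t\le1$. So (11) and an integration by parts give
$$
\Pi(f+f_1)-\Pi(f)-\Pi(f_1)=\operatorname{Re}\int_1^\infty\langle\partial_tRf,f_1\rangle\,dt .
$$
As $f_1$ is arbitrary, the flux determines $\partial_tRf$ for $t\ge1$. For the wave equation real $f_1$ suffice, since $R^wf$ is real.

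Thus $\Pi^w$ determines the function (8), and with it the data i. Likewise $\Pi^s$ determines the derivative of (10). By Lemma 2 it determines $\lambda\mu_h(\lambda)$, that is, the weights at all $\lambda\ne0$. If $0\notin\sigma(A)$, then $\mu_h(0)=0$, so all the weights are known. Together with the Appendix, this completes the proof of Theorem 1.

## 5 Generalizations

### 5.1 The eigenvalue zero

**Proof of Theorem 2.** The flux $\Pi^s$ gives all the weights except $\mu_h(0)=\langle K_0h,h\rangle$. By (5), it therefore gives the function
$$
-M_h(-\tau^2)+\tau^{-2}\langle K_0h,h\rangle
$$
up to an additive constant. By (6), the coefficient of $\tau^{-2}$ in its expansion is the quadratic form of $\frac14P_1+K_0$, so this operator is known.

Since $P_1$ is a differential operator, the Schwartz kernel of $\frac14P_1+K_0$ coincides off the diagonal with the kernel of $K_0$. The latter is the continuous function $\sum_{\lambda_l=0}B\varphi_l(x)B\varphi_l(y)$. For $m\ge2$ the complement of the diagonal is dense in $\partial\Omega\times\partial\Omega$. Hence $K_0$, and so every weight, is determined. $\square$

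### 5.2 Manifolds

Let $\overline\Omega$ be a compact connected manifold with nonempty boundary. Fix a smooth positive density $dS$ on $\partial\Omega$, and define $B$ by (1). Both theorems hold in this setting with the same proofs. In the unique continuation step, $\mathbf R^m$ is replaced by $\overline\Omega$ with an exterior collar attached.

## 6 Appendix

Here we prove Lemma 1. In boundary normal coordinates $(y,n)\in\partial\Omega\times[0,\varepsilon]$ the metric is $dn^2+g_n$, where $g_n=g_{\alpha\beta}(y,n)\,dy^\alpha dy^\beta$. Define $b(y,n)>0$ by
$$
dV_g=b^2\,dS(y)\,dn,
$$
so that $b^2$ is $(\det g_{\alpha\beta})^{1/2}$ times a factor independent of $n$. Put
$$
\rho=b^2|_{n=0},\qquad H=\partial_n\log b^2|_{n=0}=-\tfrac12g_{\alpha\beta}\,\partial_ng^{\alpha\beta}|_{n=0}. \tag{12}
$$
In these coordinates $a=-b^{-2}\partial_nb^2\partial_n-\Delta_{g_n}+q$ and $B=\rho\,\partial_n$. Consequently
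$$
b\,a\,b^{-1}=-\partial_n^2+L(n),\qquad L(n)=-b\,\Delta_{g_n}b^{-1}+q+b^{-1}(\partial_n^2b).
$$
The operator $\Delta_{g_n}$ is symmetric with respect to $b^2dS$. Hence $L(n)$ is a real differential operator on $\partial\Omega$, smooth in $n$ and symmetric with respect to $dS$. Set
$$
P_0=\rho^{1/2}L(0)\rho^{1/2},\qquad P_1=\rho^{1/2}L'(0)\rho^{1/2}.
$$
Then $G_0^{\alpha\beta}=\rho g^{\alpha\beta}$ and $G_1^{\alpha\beta}=\rho\,\partial_ng^{\alpha\beta}$ at $n=0$, so (7) follows from (12).

To prove (6), let $w=\rho^{1/2}h$, and fix a real $\theta\in C_0^\infty([0,\varepsilon))$ equal to $1$ near $0$. Our trial function is
$$
u=\theta(n)\,e^{-\tau n}\,b^{-1}w,
$$
extended by zero to the rest of $\Omega$. It satisfies $u|_{\partial\Omega}=h$ and $Bu=-\rho(\tau+H/2)h$. Its residual is
$$
F=(a+\tau^2)u=b^{-1}e^{-\tau n}\big(\theta L(n)+2\tau\theta'-\theta''\big)w .
$$
The terms containing $\theta'$ and $\theta''$ are exponentially small, so $\|F\|^2=O(\tau^{-1})$.

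Let $v=v^h_{-\tau^2}$, with $\tau$ large. All these functions are real, and (2) applied to $u$ and $v$ gives $(F,v)=\langle Bu,h\rangle-M_h(-\tau^2)$. Moreover $u-v\in\mathcal D(A)$, so $u-v=(A+\tau^2)^{-1}F$. We arrive at the exact identity
$$
-M_h(-\tau^2)=-\langle Bu,h\rangle+(F,u)-\big(F,(A+\tau^2)^{-1}F\big). \tag{13}
$$

The first term on the right of (13) is $\tau\langle\rho h,h\rangle+\frac12\langle\rho Hh,h\rangle$. The last is at most $\|F\|^2/(\tau^2+\lambda_1)=O(\tau^{-3})$ in absolute value. For the middle term, the expansion $\theta^2L(n)w=L(0)w+nL'(0)w+O(n^2)$ gives
$$
(F,u)=\int_0^\varepsilon e^{-2\tau n}\theta^2\langle L(n)w,w\rangle\,dn+O(\tau^{-3})
=\frac{\langle P_0h,h\rangle}{2\tau}+\frac{\langle P_1h,h\rangle}{4\tau^2}+O(\tau^{-3}).
$$
This proves (6). $\square$
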